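# Non-escaping endpoints when the singular value lies in the Julia set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_a(z)=e^z+a$. For $a$ in the Fatou set, Evdoridou and Rempe-Gillen proved that the meandering endpoints of $f_a$, together with $\infty$, form a totally separated set. Lipham later showed that this set has dimension zero. We prove that it has dimension zero whenever $a$ has a bounded orbit or lies on a hair. This includes all postsingularly finite maps and all real parameters. On the other hand, the statement does not extend to the whole family: for a generic parameter in the bifurcation locus, the non-escaping endpoints together with $\infty$ form a connected set. We also show that the radial Julia set of $e^z$ has dimension zero, and answer a question of Evdoridou and Rempe-Gillen about escaping meandering points.

## 1. Introduction

The escaping set $I(f_a)$ of an exponential map $f_a(z)=e^z+a$ is a union of curves. Following [AR17], a point is *on a hair* if it is an interior point of an arc in $I(f_a)$. It is an *endpoint* if it is not on a hair, but is one end of an arc whose other points escape. We write $E(f_a)$ for the set of endpoints and $A(f_a)$ for the fast escaping set. Points of the Julia set $J(f_a)$ outside $A(f_a)$ are called *meandering*, and we put
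$$E_{\mathrm m}(f_a):=E(f_a)\setminus A(f_a).$$

Mayer [May90] discovered that, for $a<-1$, the set $E(f_a)$ is totally separated although $E(f_a)\cup\{\infty\}$ is connected. One says that $\infty$ is an *explosion point*. Evdoridou and Rempe-Gillen [ER18, Theorem 1.3] showed that meandering endpoints behave differently: if $a$ belongs to the Fatou set $F(f_a)$, then $E_{\mathrm m}(f_a)\cup\{\infty\}$ is totally separated. Lipham [Lip20] proved, under the same hypothesis, that this space is *zero-dimensional*; that is, it has a basis of clopen sets. Evdoridou and Sixsmith [ES21] extended total separation to other classes of entire functions.

When $a\in F(f_a)$, every meandering point is an endpoint. When $a\in J(f_a)$, a theorem of Sixsmith [Six20] implies that the set of *all* meandering points becomes connected once $\infty$ is added. So the separating sets used in [ER18] and [Lip20] no longer exist. We show that the theorem about endpoints can survive nevertheless.

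**Theorem 1.1 (Meandering endpoints have dimension zero).** *Suppose that the orbit of $a$ under $f_a$ is bounded, or that $a$ is on a hair. Then $E_{\mathrm m}(f_a)\cup\{\infty\}$ is zero-dimensional, and in particular totally separated.*

The orbit of $a$ is bounded if $a\in F(f_a)$, and in that case the statement is Lipham's. The remaining parameters form a dense subset of the bifurcation locus $\mathcal B$. It is therefore natural to expect the conclusion for every $a\in\mathbb C$. This is false.

**Theorem 1.2 (Generic connectedness).** *For all $a$ in a dense $G_\delta$ subset of $\mathcal B$, the set $(E(f_a)\setminus I(f_a))\cup\{\infty\}$ is connected and has more than one point.*

The two theorems do not cover every parameter; for example, we leave open the case where $a$ is an escaping endpoint. Nor do we decide whether the set in Theorem 1.2 becomes totally separated when $\infty$ is removed.

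### Radial Julia sets

The radial Julia set $J_{\mathrm r}(f_a)$ is zero-dimensional for $a\in F(f_a)$ [Lip20]. For postsingularly finite maps, its union with $\infty$ is connected [ER18]. Parameters on hairs turn out to behave like the former.

**Theorem 1.3 (Radial points).** *If $a$ is on a hair, then $E_{\mathrm m}(f_a)\cup J_{\mathrm r}(f_a)\cup\{\infty\}$ is zero-dimensional.*

Every $a>-1$ is on a hair. Hence $J_{\mathrm r}(f_a)\cup\{\infty\}$ is zero-dimensional for all real $a$.

### Escaping meandering points

It is asked in [ER18] whether, for $a\in J(f_a)$, infinity can be an explosion point for $I(f_a)\setminus A(f_a)$. A short argument from known results shows that it cannot.

**Theorem 1.4 (Escaping meandering points).** *For every $a\in\mathbb C$, the set $(I(f_a)\setminus A(f_a))\cup\{\infty\}$ is zero-dimensional.*

### Idea of the proofs

As in [ER18], we cut the plane into strips, and repeatedly discard those that miss a given disc. We cannot keep our separating set from visiting the far left infinitely often. Instead, we arrange that each visit forces the corresponding ray to oscillate by a definite amount, so that it cannot land. This folding of rays is the mechanism behind the non-landing rays of Devaney and Jarque [DJ02] and Rempe [Rem07].

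For Theorem 1.2 we use two rays with a common landing point, one of which passes much closer to $a$ than that point does. Such pairs allow us to make the oscillations tend to zero.

### Structure of the article

Section 2 collects background, and Section 3 describes the strips. Theorems 1.1 and 1.3 are proved in Section 4, Theorem 1.2 in Section 5, and Theorem 1.4 in Section 6.

## 2. Preliminaries

### Notation and background

We abbreviate $f=f_a$ and $z_n=f^n(z)$, and put $\Phi(t)=e^t-1$. A point $z$ belongs to $A(f)$ if and only if, for some $t>0$, we have $|z_n|\ge\Phi^n(t)$ for all large $n$. A point $z\in J(f)$ is *radial* if, for some $\delta>0$ and infinitely many $n$, the spherical disc of radius $\delta$ about $z_n$ pulls back univalently to $z$. The sets $E_{\mathrm m}(f)$ and $J_{\mathrm r}(f)$ are forward invariant and disjoint from $A(f)$.

The bifurcation locus $\mathcal B$ is the set where the functions $a\mapsto f_a^n(a)$ do not form a normal family. It is the closure of the set of escaping parameters, and postsingularly finite parameters are dense in it; see [RS09].

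### Dynamic rays

Let $s=s_0s_1\ldots$ be a sequence of integers with $t_s:=\limsup\Phi^{-n}(2\pi|s_n|)<\infty$, and let $\sigma$ denote the shift. The *ray* with address $s$ is a curve $g_s\colon(t_s,\infty)\to A(f)$. If $a$ escapes, the iterated preimages of its address are exceptional: their rays are *broken*, and are defined only on a smaller interval. When we say that a ray lands, we mean that it is unbroken and has a finite limit as $t\to t_s$.

**Proposition 2.1 (Rays).**

(a) *Rays are pairwise disjoint injective $C^1$ curves with non-vanishing derivative, and $f\circ g_s=g_{\sigma s}\circ\Phi$.*

(b) *For $t\ge t_0>t_s$,*
$$f^n(g_s(t))=\Phi^n(t)+2\pi i s_n+o(1)\qquad\text{as }n+t\to\infty. \tag{2.1}$$
*This holds uniformly for bounded $a$ and for addresses with entries in a fixed finite set.*

(c) *If $a$ is on a hair, then $a=g_s(t)$ for some $s$ and $t>t_s$. Every point of $E_{\mathrm m}(f)$ has an iterate at which a ray lands.*

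(d) *Suppose that a periodic or preperiodic ray lands on a repelling cycle or an iterated preimage of one. Then the ray and its landing point move holomorphically under small perturbations of $a$.*

See [SZ03a] and [FRS08, Proposition 2.1 and Corollary 4.3] for (a)–(c), and [Via88, FS09] for smoothness. Part (d) is the usual stability of landing at repelling points; compare [Rem06b].

If $t$ is large and $\operatorname{Re}f(w)\ge\Phi(t)-1$, then $\operatorname{Re}w\ge t-1$. Backward induction from (2.1) thus gives $T_0=T_0(a)$ such that, for every ray,
$$\operatorname{Re}g_s(t)\ge t-1\qquad\text{whenever }t\ge T_0. \tag{2.2}$$

### Shrinking of pullbacks

**Lemma 2.2 (Shrinking).** *Let $K$ be a compact subset of a domain $U$, and let $z\in J(f)$. Let $\psi_i$ be branches of $f^{-n_i}$ on translates $U+c_i$, where $n_i\to\infty$ and $z\in\psi_i(K+c_i)$. Then $\operatorname{diam}\psi_i(K+c_i)\to0$.*

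*Proof.* We may take $U$ bounded. If the claim fails, Koebe's theorem gives a disc about $z$ whose images under infinitely many iterates have bounded diameter. This contradicts the blowing-up property of the Julia set. ∎

## 3. Strips and itineraries

By Lipham's theorem, we may assume in this section and the next that one of the following holds.

- **(B)** $a\in J(f)$, and the orbit of $a$ is bounded.
- **(H)** $a$ is on a hair.

Let $P$ be the closure in $\mathbb C$ of $\{a_m\colon m\ge0\}$, and set
$$\ell_m:=\log|(f^m)'(a)|=\sum_{j<m}\operatorname{Re}a_j.$$
In both cases $J(f)=\mathbb C$, and every compact forward invariant set is hyperbolic. In case (B) this follows from [RvS11, Theorem 1.2]. In case (H) it follows from expansion of the hyperbolic metric of $\mathbb C\setminus P$.

In case (B), Benini and Lyubich [BL14] proved that a ray lands at $a$. So in either case there is an arc $\Gamma$ from $a$ to infinity, including $a$, that runs along a ray $g_r$. The set $f^{-1}(\Gamma)\subset A(f)$ cuts the plane into *strips* $S_j=S_0+2\pi ij$. Each is mapped conformally onto $\mathbb C\setminus\Gamma$.

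The *itinerary* of a point is the sequence of strips that it visits. The *cylinder* $Z_n(z)$ consists of the points that visit the same strips as $z$ at times $0,\dots,n-1$. It is open, and its boundary lies in $A(f)$.

Suppose that a ray lands at $z\notin A(f)$. Then *the whole ray has the itinerary of $z$*. Indeed, if the image of the closed ray under some $f^n$, $n\ge1$, met $\Gamma$, then it would contain the omitted value $a$.

**Lemma 3.1 (Finite fibres).** *Let $K$ be compact and forward invariant. There is $\delta>0$ such that distinct points $z,w\in K$ with the same itinerary satisfy $|z_n-w_n|\ge\delta$ for all large $n$. In particular, only finitely many points of $K$ share an itinerary.*

*Proof.* Choose $k$ with $|(f^k)'|\ge3$ on $K$. The compact set $f(K)$ is disjoint from $\Gamma$. So, for small $\delta$, if $|z_{n+k}-w_{n+k}|<\delta$, then $z_n$ and $w_n$ are obtained from these points by the same local branch of $f^{-k}$. Hence $|z_n-w_n|\le\frac12|z_{n+k}-w_{n+k}|$. If this happens infinitely often, then $z_i=w_i$ for some $i<k$. Since $f$ is injective on strips, $z=w$. ∎

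In case (B), hyperbolicity of $P$ gives $k/C-C\le\ell_{m+k}-\ell_m\le Ck$ for some $C$. Let $h(x)$ denote the least integer $h\ge0$ with $x\le\Phi^h(1)$.

**Lemma 3.2 (Cylinders at the singular value).** *In case (B) there are $N$ and $C$ such that the sets $V_m:=Z_{m+N}(a)$ have the following properties.*

(a) *$f^j(V_m)\subset\Sigma:=\{\operatorname{Re}z\ge-C,\ |\operatorname{Im}z|\le C\}$ for $0\le j\le m$.*

(b) *The disc $D(a,e^{-\ell_m-C})$ lies in $V_m$, and $f^m$ maps it into $D(a_m,1)$.*

(c) *Let $w\in V_m$ and $h=h(\operatorname{Re}w_m)\le m-C$. Then $\log|w-a|\le-\ell_{m-h}+C$. If also $h\ge C$, then $\log|w-a|\ge-\ell_{m-h}-C$.*

*Proof.* We first show that, for some $N$,
$$Z_N(b)\cap Z_N(a)=\emptyset\qquad\text{for all }b\in f(P). \tag{3.1}$$
(Compare the combinatorial non-recurrence established in [Ben15].) Otherwise the itinerary $\nu$ of $a$ satisfies $\sigma^{m_i}\nu\to\nu$ for some $m_i\to\infty$. Let $Y$ be the finite set of points of $P$ with itinerary $\nu$. By Lemma 3.1, a subsequence of $f^{m_i}(Y)$ converges to a subset of $Y\cap f(P)$ having as many points as $Y$. This is impossible, because $a\in Y\setminus f(P)$.

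By (3.1), the images of the finitely many cylinders $Z_{N+1}(b)$, $b\in P$, avoid a neighbourhood of $a$. Increasing $N$ by one, we obtain (a). Part (b) follows from hyperbolicity of $P$ and Koebe's theorem, since $P$ has positive distance from $f^{-1}(\Gamma)$.

Next, cylinders are connected. Indeed, $Z_{n+1}(z)$ is a conformal image of $Z_n(z_1)\setminus\Gamma$. The arc $\Gamma$ is either contained in or disjoint from each cylinder, so removing it does not disconnect the cylinder.

We claim that a point $w$ with bounded orbit and the same itinerary as some $b\in P$ equals $b$. Take a subsequence along which $(b_n,w_n)\to(b',w')$. Both limits have bounded orbits, so they lie in the same cylinder $Z_N(b')$. By (3.1), no $Z_N(b_i)$ with $i\ge1$ meets $\Gamma$. Hence the branch of $f^{-n}$ given by the itinerary of $b$ is defined on all of $Z_N(b')$. Lemma 2.2 now gives $w=b$.

Fix $\varepsilon$ small and $\xi$ large. By the claim and compactness, there is $N'$ with the following property. If $b\in P$ and $w\in Z_{N'}(b)$, and $w_j\in\Sigma\cap\{\operatorname{Re}z\le\xi\}$ for $j\le N'$, then $|w-b|<\varepsilon$.

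Let $w$ be as in (c). Let $\tau$ be the first $j\le m$ with $\operatorname{Re}w_j>\xi$, or $\tau=m$ if there is none. By (a), $\operatorname{Re}w_{j+1}=e^{\operatorname{Re}w_j}+O(1)$ for $\tau\le j<m$. Therefore $\tau=m-h+O(1)$. We have $|w_j-a_j|<\varepsilon$ for $j<\tau-N'$, so Koebe's theorem gives the upper bound. If $h$ is large, then $\operatorname{Re}w_\tau>\xi$, and (b) gives the lower bound. ∎

**Lemma 3.3 (Shape of the strips).** *There is $C$ such that*
$$|\operatorname{Im}z-2\pi j|\le C\bigl(1+\max(0,-\operatorname{Re}z)\bigr)\qquad(z\in S_j).$$
*In case (H) the left side is bounded. Moreover, in that case $\{z\in S_j\colon\operatorname{Re}z\in W\}$ is connected for every interval $W$ sufficiently far to the left.*

*Proof.* It suffices to prove the estimates on the boundary curves; that is, to bound a continuous argument of $w-a$ along $\Gamma$. This argument is bounded near infinity.

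In case (H), the arc $\Gamma$ is regular at $a$. So the argument is bounded there also, and each small circle about $a$ meets $\Gamma$ exactly once. Both claims follow.

In case (B), the address $r$ is bounded by Lemma 3.2(a). Fix $T$ large and let $\Gamma_k=g_r([\Phi^{-k}(T),\Phi^{-k+1}(T)])$. By (2.1), $f^k(\Gamma_k)$ lies in a fixed compact subset of a right half-plane disjoint from $P$. The corresponding branch of $f^{-k}$ on this half-plane is univalent and omits $a$. By Koebe's theorem, $\log(w-a)$ varies by $O(1)$ along $\Gamma_k$. So the argument is $O(k+1)$ on $\Gamma_k$, while $\log|w-a|\le-k/C+C$ there by Lemma 3.2(c). ∎

## 4. Zero-dimensional sets of endpoints

Put $X=E_{\mathrm m}(f)$ in case (B), and $X=E_{\mathrm m}(f)\cup J_{\mathrm r}(f)$ in case (H). We shall construct clopen subsets of $X$ that approximate left half-planes.

### Windows

Fix a large number $L$. Implicit constants do not depend on $L$. In case (H), write $x_m=\operatorname{Re}a_m$. By (2.1),
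$$x_{m+1}\sim e^{x_m},\qquad \ell_{m+1}\sim x_m,\qquad \operatorname{Im}a_m=o(x_m).$$

A *window* is a compact interval $W\subset\mathbb R\setminus(-2L,2L)$ of length at least $3L$. It is either positive or negative. In case (H) we fix $m_0$, large in terms of $L$, and require in addition that
$$W\subset[x_m+L,\,x_{m+1}-L]\ \ (m\ge m_0)\quad\text{or}\quad -W\subset[\ell_{m-1}+2L,\,\ell_m-2L]\ \ (m>m_0).$$
We then call $m$ the *index* of $W$.

A set is *near* $W$ if all its real parts are within $L$ of $W$. It *spans* $W$ if, for each end of $W$, it has a point whose real part is within $L$ of that end.

**Lemma 4.1 (Children of a window).** *To each window $W$ we can associate an integer $k\ge1$, an open set $\Omega$, and either one window $W^+$ or two disjoint windows $W^-<W^+$, its* children, *with the following properties. Conditions involving $W^-$ are omitted if there is only one child.*

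(a) *If $z\in X$ and $\operatorname{Re}z\in W$, then $z\notin\partial\Omega$.*

(b) *If $z\in X$ and $\operatorname{Re}z<\min W$, then $z\in\Omega$ and $\max W^-<\operatorname{Re}z_k<\min W^+$.*

(c) *If $z\in\Omega$ and $\min W^-\le\operatorname{Re}z_k\le\max W^+$, then $\operatorname{Re}z\le\max W$.*

(d) *Let $Q\subset\Omega$. If $f^k(Q)$ is near a child, then $Q$ is near $W$. If $f^k(Q)$ spans a child, then $Q$ spans $W$.*

*Proof.* **Positive windows.** Let $W=[x,x']$. Put $k=1$ and $W^\pm=\pm[Le^x,e^{x'}/L]$. Let $\Omega$ be the set of $z$ for which $z_1$ lies in a strip meeting $D(a,e^x)$. Then $\partial\Omega\subset A(f)$, and (b) is immediate. For $z\in\Omega$, Lemma 3.3 gives
$$|\operatorname{Re}z_1|-|a|\le e^{\operatorname{Re}z}\le C(e^x+|\operatorname{Re}z_1|).$$
This proves (c). It also shows that $\operatorname{Re}z=\log|\operatorname{Re}z_1|+O(1)$ when $z_1$ is near a child. Since $\log L+O(1)<L$, we obtain (d).

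In case (H), if $W$ has index $m$, then $W^+\subset[2x_{m+1},x_{m+2}/2]$. So $W^+$ and $W^-$ are windows, of indices $m+1$ and $m+3$.

**Negative windows, case (B).** Let $W=[-y',-y]$. Choose $m$ and $m'$ with
$$\ell_m=y'-\sqrt L+O(1),\qquad \ell_{m'}=y+\sqrt L+O(1).$$
Both $m'$ and $m-m'$ are at least $L/C$. Put $k=m+1$ and $\Omega=f^{-1}(V_m)$. The only child is $W^+=[2L,\Phi^{m-m'}(1)]$.

Again $\partial\Omega\subset A(f)$. Parts (b) and (c) follow from Lemma 3.2(b) and (c). If $z\in\Omega$ and $z_k$ is near $W^+$, then $\operatorname{Re}z=-\ell_{m-h}+O(1)$, where $h=h(\operatorname{Re}z_k)$. At the left end of $W^+$ we have $h=O(\log L)$, and at the right end $h=m-m'+O(1)$. This gives (d).

**Negative windows, case (H).** Let $W=[-y',-y]$ have index $m$. The singular values $a_0,\dots,a_{m-1}$ of $f^m$ lie in the half-strip
$$\Sigma_m=\{\operatorname{Re}z\le2x_{m-1},\ |\operatorname{Im}z|\le2x_{m-1}\}.$$
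Let $\varphi$ be the branch of $f^{-m}$ on $\mathbb C\setminus\Sigma_m$ with $\varphi(a_m)=a$. On $\Delta=D(a_m,x_m/2)$, Koebe's theorem gives
$$\log|\varphi(w)-a|=\log|w-a_m|-\ell_m+O(1). \tag{4.1}$$
Taking logarithms one step at a time, we also see that
$$f^j(\varphi(\Delta))\subset D(a_j,1)\qquad(0\le j<m). \tag{4.2}$$

Set $d=Le^{\ell_m-y'}$ and $d'=e^{\ell_m-y}/L$. Then $e^{2L}\le d\le d'/2$ and $d'\le x_m/100$. Put $k=m+1$ and $W^\pm=x_m\pm[d,d']$. These are positive windows of indices $m$ and $m-1$. Let $S$ be the union of the strips $S_j$ with $|2\pi j-\operatorname{Im}a_m|\le d$, and put $\Omega=f^{-1}(\varphi(\Delta\cap S))$.

A point of $\partial\Omega$ either lies in $A(f)$ or, by (4.1), has real part $-\ell_{m-1}+O(1)$. This proves (a). If $\operatorname{Re}z<-y'$, then $z_1\in\varphi(D(a_m,d/2))$ by the one-quarter theorem, which proves (b). For $z\in\Omega$ we have
$$|\operatorname{Re}z_k-x_m|\le|z_k-a_m|\le|\operatorname{Re}z_k-x_m|+2d.$$
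So (c) and (d) follow from (4.1). ∎

### Chains

A *chain* for $z\in X$ is a finite or infinite sequence of windows $W_0,W_1,\dots$, each a child of the previous one, such that
$$z_{n_i}\in\Omega(W_i)\quad\text{and}\quad\operatorname{Re}z_{n_i}\in W_i,\qquad\text{where }n_0=0,\ \ n_{i+1}=n_i+k(W_i).$$
Since children are disjoint, $z$ and $W_0$ determine a unique maximal chain, which may be empty.

**Proposition 4.2 (Chains terminate).** *No point of $X$ has an infinite chain.*

*Proof.* Suppose that $z\in X$ has one. If the $W_i$ were eventually positive, then eventually $n_{i+1}=n_i+1$ and $\min W_{i+1}\ge\exp(\min W_i)$, so that $z\in A(f)$. Hence $W_p$ is negative for infinitely many $p$. We call these $p$ *visits*. In case (H), the indices of the windows tend to infinity, since they increase by at least two from one visit to the next.

*Step 1: in case (H), $z$ is not radial.* Suppose that $z_n$ stays bounded along a sequence of times $n\to\infty$. By (4.2), these times eventually have the form $n_p+1+j$, with $p$ a visit and $j$ bounded. Moreover $z_{n_p+1}\to a$. So the pullback by $j$ steps of a disc of fixed radius about $z_n$ eventually contains $a$, and cannot be pulled back further. A spherical disc containing $\infty$ has no univalent pullback either. Thus $z\notin J_{\mathrm r}(f)$.

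*Step 2: the ray.* In both cases we now have $z\in E_{\mathrm m}(f)$. Discarding the beginning of the chain, we may assume that a ray lands at $z$. Let $\gamma$ be this ray together with $z$, and put $\gamma_i=f^{n_i}(\gamma)$. By (2.1), the sets
$$T_p=\{w\in\gamma\colon\operatorname{Re}w_{n_p}\le0\}$$
shrink to $z$ as $p\to\infty$ through visits. A set spanning $W_0$ has diameter at least $L$. So we obtain a contradiction if we show that $T_p$ spans $W_0$ for infinitely many visits $p$.

Let $p<q$ be consecutive visits. The curve $\gamma_q$ runs from the left half-plane to $+\infty$. It therefore spans $-W_q$, which is a child of the positive window $W_{q-1}$. Choose $w,w'\in\gamma$ whose images in $\gamma_q$ span $-W_q$.

Except for negative windows in case (H), membership of $\Omega$ depends only on the itinerary, and $w,w'$ have the itinerary of $z$. In case (B), Lemma 4.1(d) therefore shows that $\{w_{n_i},w'_{n_i}\}$ spans $W_i$ and is near it, for every $i<q$. So $w,w'\in T_p$, and $T_p$ spans $W_0$. This finishes case (B).

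In case (H), the same argument shows that $\gamma_{p+1}$ spans $W_{p+1}$. To go further we must identify the branch by which the ray is pulled back.

*Step 3: in case (H), $\gamma_p$ spans $W_p$ for infinitely many visits $p$.* Write $a=g_r(t_a)$. Choose $t$ with $\max(t_r,\Phi^{-1}(t_a))<t<t_a$, and put $u_j=\Phi^j(t)$. Then
$$|\operatorname{Im}a_j|+x_{j-1}=o(u_j),\qquad u_j=o(x_j).$$
Fix $j_0$ large, and then $c>0$ such that $\operatorname{Re}f^{j_0}\ge u_{j_0}+1$ on $\overline D(a,e^{-c})$.

For a large visit $p$, let $\eta_p$ be the shortest subarc of $\gamma$ starting at $z$ whose image under $f^{n_p}$ reaches real part $-c$. These arcs are nondegenerate and shrink to $z$. So $\eta_q\subset\eta_p$ for infinitely many pairs of consecutive visits $p<q$. Take such a pair with $p$ large. Let $m$ be the index of $W_p$, and let $n=n_{p+1}=n_p+1+m$.

The arc $f^{n_p+1}(\eta_q)$ lies in $\overline D(a,e^{-c})$. For $j_0\le j<m$, its $j$-th image has imaginary parts $\operatorname{Im}a_j+O(1)$, by (4.2) and Lemma 3.3. Suppose that the $j$-th image has real parts at least $u_j+1$. Then the next image has moduli at least $2u_{j+1}$. If $j+1<m$, this image is connected, has imaginary parts $o(u_{j+1})$, and contains a point close to $a_{j+1}$. So its real parts are at least $u_{j+1}+1$. By induction,
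$$|w_n|\ge2u_m\qquad\text{for all }w\in\eta_q. \tag{4.3}$$

Next we claim that, for some constant $C'$,
$$\min_{w\in\eta_q}|w_i|\le|\zeta_i|+C'\qquad(\zeta\in\gamma,\ n\le i\le n_q). \tag{4.4}$$
For $i=n_q$ this holds because $f^{n_q}(\eta_q)$ reaches real part $-c$ and strips have bounded height. Suppose that $w\in\eta_q$ and $|w_{i+1}|\le|\zeta_{i+1}|+C'$. Then
$$\operatorname{Re}w_i\le\max(\operatorname{Re}\zeta_i,0)+\log(1+C'+2|a|).$$
Since $\operatorname{Re}z_i>0$, the arc $f^i(\eta_q)$ has a point with non-negative real part that satisfies the same bound. Its modulus is at most $|\zeta_i|+\log(1+C'+2|a|)+O(1)$. For large $C'$, this proves (4.4) by downward induction.

By (4.3) and (4.4), all points of $\gamma_{p+1}$ have modulus at least $u_m$. If $\gamma_{p+1}$ met $\Sigma_m$, it would contain a point of modulus $O(x_{m-1})$, because it lies in a strip and tends to $+\infty$. So it avoids $\Sigma_m$, and uniqueness of lifts gives $f(\gamma_p)=\varphi(\gamma_{p+1})$. The points of $\gamma_{p+1}$ near $W_{p+1}$ lie in $\Delta\cap S$, so their preimages on $\gamma_p$ belong to $\Omega(W_p)$. By Lemma 4.1(d), $\gamma_p$ spans $W_p$.

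*Step 4: conclusion in case (H).* Take a large $p$ as in Step 3. Let $Q_p$ be the set of points near $W_p$ in the strip containing $z_{n_p}$. It is connected by Lemma 3.3, and it avoids all forward images of $\Gamma$ by (2.1). Hence it pulls back along the itinerary of $z$ to connected sets $Q_i\ni z_{n_i}$, for $i<p$.

By downward induction, $Q_i$ lies in $\Omega(W_i)$ and is near $W_i$. Indeed, for positive $W_i$ the inclusion depends only on itineraries. For negative $W_i$, the set $Q_{i+1}$ lies in the corresponding set $\Delta\cap S$, and $f(Q_i)=\varphi(Q_{i+1})$ by connectedness. In either case Lemma 4.1(d) applies.

So two points of $\gamma_p\cap Q_p$ that span $W_p$ pull back to two points of $T_p$ that span $W_0$. This is the required contradiction. ∎

**Corollary 4.3 (Clopen half-planes).** *For every window $W$ there is a clopen subset $B_W$ of $X$ with*
$$\{z\in X\colon\operatorname{Re}z<\min W\}\subset B_W\subset\{z\in X\colon\operatorname{Re}z\le\max W\}. \tag{4.5}$$

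*Proof.* Let $B_W^0$ be the set on the left, and define
$$B_W^{n+1}=X\cap\Omega\cap f^{-k}\bigl(B^n_{W^+}\setminus B^n_{W^-}\bigr),$$
where $B^n_{W^-}=\emptyset$ if there is only one child. By Lemma 4.1(b) and (c), all these sets satisfy (4.5).

Let $z\in X$, and suppose that its maximal chain starting from $W$ has $n$ terms. We claim that some neighbourhood of $z$ in $X$ is either contained in all $B_W^{n'}$ with $n'>n$, or disjoint from all of them.

If $n=0$, then either $\operatorname{Re}z\notin W$ and (4.5) applies, or $z\notin\overline\Omega$ by Lemma 4.1(a). If $n>0$, then $z$ lies in the open set $\Omega$, and we apply the inductive hypothesis to $z_k$ and each child.

Thus the sets $B_W^n$ stabilise locally on $X$, and their limit is clopen. ∎

### Completion of the proof

As in [Lip20], we obtain small clopen sets by pulling back bounded ones.

*Proof of Theorems 1.1 and 1.3.* For windows $W'<W$, the set $S_j\cap(B_W\setminus B_{W'})$ is bounded and clopen in $X$. Call it a *box*. Every bounded subset of $X$ lies in a finite union of boxes. So $\infty$ has arbitrarily small clopen neighbourhoods in $X\cup\{\infty\}$.

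Suppose that $z\in X$ has a bounded orbit. Choose a bounded clopen set $B\subset X$ containing this orbit. The sets
$$N_n=\{w\in X\cap Z_n(z)\colon w_j\in B\text{ for }j<n\}$$
are clopen and nested. The set $\bigcap\overline{N_n}$ lies in a compact forward invariant set, and all its points have the itinerary of $z$. By Lemma 3.1 it is finite. A sufficiently small circle about $z$ therefore misses $\overline{N_n}$ for large $n$. The part of $N_n$ inside this circle is a clopen neighbourhood of $z$.

Now suppose that the orbit of $z\in X$ is unbounded. We claim that there are $D>0$ and infinitely many $n$ such that $\operatorname{dist}(z_n,P)>2D$ and $z_n$ lies in a box of diameter at most $D$. In case (B), it suffices to take times at which $\operatorname{Re}z_n$ is large.

In case (H), every interval of length $10L$ far from the origin contains a window. So every point of $X$ lies in a box of diameter at most some fixed $D$. Suppose that $\operatorname{dist}(z_n,P)\le2D$ for all large $n$. If $|z_n-a_m|\le2D$ with $m$ large, then $|z_{n+1}|$ is comparable to $|a_{m+1}|$, and hence $|z_{n+1}-a_{m+1}|\le2D$. By induction $z\in A(f)$, a contradiction. This proves the claim.

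Pull these boxes back to $z$, using the branch of $f^{-n}$ on $D(z_n,2D)$, and intersect with $X$. We obtain clopen neighbourhoods of $z$, and their diameters tend to zero by Lemma 2.2. ∎

## 5. Generic parameters

All rays in this section are unbroken and have bounded addresses, so they are parametrised by $(0,\infty)$. If $g$ lands, we write $g(0)$ for the landing point.

**Definition 5.1 (Forks).** Let $0<t_1<t_2<t_3$ and $0<\varepsilon<t_1/2$, and put $\rho(z)=\Phi^{-n}(|z|)$. A *fork of type $(t_1,t_2,t_3,\varepsilon)$ and level $n$* is the union of two rays and their common, non-escaping landing point $p$, subject to the following conditions.

- **(F1)** The fork does not meet the half-line $i(-\infty,0]$.
- **(F2)** For either ray $g$, the number $\rho(g(\Phi^n(t)))$ is within $\varepsilon$ of $\max(t,t_1)$ when $t\ge\varepsilon$. It is within $\varepsilon$ of $[t_1,t_3]$ when $0\le t\le\varepsilon$.
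- **(F3)** The fork contains an arc $\beta\colon[t_1,t_3]\to\{\operatorname{Re}z<0\}$ with $\beta(t_2)=p$ and $|\rho(\beta(t))-t|\le\varepsilon$.

**Proposition 5.2 (Forks force connectedness).** *Suppose that $f$ has forks of arbitrarily high level for every rational type. Then $(E(f)\setminus I(f))\cup\{\infty\}$ is connected.*

*Proof.* Otherwise this set is covered by disjoint open subsets $U,V$ of the sphere, where $\infty\in V$ and $U$ meets $J(f)$. We construct a non-escaping endpoint in $\overline U\cap\overline V$, which is a contradiction.

A *bridge* is an arc $\alpha=g_s([t_1,t_3])$, with $t_1,t_3$ rational, having one end in $U$ and the other in $V$. Its *tail* is the curve $G(t)=g_s(\max(t,t_1))$, $t\ge0$. Bridges exist. Indeed, for all but at most one constant address, the iterated preimages of its ray are unbroken. They are dense in $J(f)$, and each tends to $\infty$.

*Claim.* Given a bridge, a rational $t_2\in(t_1,t_3)$ and $\delta\in(0,t_1)$, there is a bridge $\alpha'$, with tail $G'$, such that:

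1. $|G'(t)-G(t)|<\delta$ for $t\ge\delta$, and $G'([0,\delta])$ is within $\delta$ of $\alpha$;
2. after reparametrisation, $\alpha'$ is uniformly within $\delta$ of $g_s|_{[t_1,t_2]}$ or of $g_s|_{[t_2,t_3]}$;
3. $\operatorname{Re}f^n<0$ on $\alpha'$ for some $n>1/\delta$.

To see this, take a fork of type $(t_1,t_2,t_3,\varepsilon)$ and level $n$, with $\varepsilon$ small and $n$ large. It lies in the domain
$$\mathcal D=\{|z|>\Phi^n(t_1/2)\}\setminus i(-\infty,0].$$
By (2.1), there is a branch of $\log(z-a)$ on $\mathcal D$ that is everywhere within $2\pi$ of $f^{n-1}(g_s(\rho(z)))$. Pull back further along the orbit of $g_s(\rho(z))$. By (2.1), all but a bounded number of these steps are strong contractions. We obtain a branch $\psi$ of $f^{-n}$ on $\mathcal D$ with
$$\sup_{z\in\mathcal D}|\psi(z)-g_s(\rho(z))|\to0\qquad(n\to\infty).$$

Since $g_s$ is uniformly continuous on $[t_1/2,\infty)$, the arc $\psi\circ\beta$ is uniformly close to $g_s|_{[t_1,t_3]}$. So it has one end in $U$ and one in $V$. The point $\psi(p)$ is a non-escaping endpoint, and therefore belongs to $U\cup V$. Hence one of the two halves of $\psi\circ\beta$ also has one end in each set.

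Shortening this half slightly gives a bridge $\alpha'$. It lies on a ray $\psi\circ g\circ\Phi^n$, where $g$ belongs to the fork. Property 1 follows from (F2), and properties 2 and 3 from (F3). This proves the claim.

Suppose that $\alpha$ can be divided into $M>1$ subarcs of diameter less than $\theta$. Take $t_2$ to be a division point and $\delta$ small. Then $\alpha'$ can be divided into fewer than $M$ such subarcs. So finitely many applications of the claim reduce the diameter below $\theta$.

We thus obtain bridges $\alpha_k$, with tails $G_k$, such that $\operatorname{diam}\alpha_k\to0$. Let $\delta_k$ be the constant used to pass from $\alpha_k$ to $\alpha_{k+1}$. We choose $\delta_{k+1}\le\delta_k/2$. By property 3, we can also ensure that $\operatorname{Re}f^{n_k}<0$ on the closed $2\delta_k$-neighbourhood of $\alpha_k$, where $n_k\to\infty$.

Let $k'>k$. By properties 1 and 2, $G_{k'}(t)$ is within $2\delta_k$ of $G_k(t)$ if $t\ge\delta_k$, and within $2\delta_k$ of $\alpha_k$ otherwise. So the $G_k$ converge uniformly to a curve $G$. The point $z=G(0)$ lies in $\overline U\cap\overline V$. It does not escape, since $\operatorname{Re}z_{n_k}<0$.

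For $t>0$, (2.2) gives $\operatorname{Re}f^j(G(t))\ge\Phi^j(t)-1$ whenever $\Phi^j(t)\ge T_0$. So $G((0,\infty))\subset I(f)$. The curve $G$ contains an arc starting at $z$, and hence $z$ is an endpoint. ∎

**Proposition 5.3 (Forks are generic).** *Fix a type and an integer $n_0$. The parameters having a fork of this type and of level at least $n_0$ contain a dense, relatively open subset of $\mathcal B$.*

*Proof.* Let $O$ be an open set meeting $\mathcal B$. Put $Y_i=\Phi^n(t_i)$, where $n$ is large. We write $\asymp$ for comparability, with constants independent of $n$.

*Step 1: two rays landing at the singular value.* Take a postsingularly finite parameter in $O$. For this map all periodic rays land, and every periodic point is repelling and is the landing point of a periodic ray [SZ03b]. By the separation theorem of Benini and Fagella [BF15], each region cut out by the fixed rays contains either a parabolic basin or a fixed point at which no fixed ray lands. So there is a repelling fixed point $q$ at which at least two periodic rays land.

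This configuration persists for nearby parameters. By Montel's theorem, there is such a parameter $a_*\in O$ with $f_{a_*}^l(a_*)=q(a_*)$ for some $l$. Pulling back, we find two rays of $f_{a_*}$ landing at $a_*$.

These rays and their landing point $p(b)$ move holomorphically for $b$ in a small disc $\mathbb D_*\subset O$ about $a_*$. The function $p(b)-b$ does not vanish identically, since not every exponential map is postsingularly finite. Fix $T$ large, and let $\Lambda(b)$ be the arc formed by $p(b)$ and the parts $t\le T$ of the two rays.

Conjugating a local inverse iterate at $q(b)$ by $f_b^l$, we obtain a conformal contraction $\chi_b$ that fixes $p(b)$ and preserves the germ of each ray. It depends holomorphically on $b$.

The arc $\Lambda=\Lambda(a_*)$ is regular and $C^1$ away from $a_*$, and is invariant under $\chi_{a_*}$ near $a_*$. It therefore has bounded turning. By [Ric66], $\Lambda=H([-1,1])$ for a quasiconformal map $H$ of the plane, and we may assume that $H(0)=a_*$.

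*Step 2: choice of the parameter.* Fix $w\in\Lambda\setminus\{a_*\}$ close to $a_*$. For large $m$, the branch of $f^{-m}$ taking $w_m$ to $w$ is defined on $D(w_m,|w_m|/2)$. Let $w^{m,j}$ be the image of $w_m+2\pi ij$, for integers $1\le j\le|w_m|/100$. By (2.1) and Koebe's theorem,
$$\operatorname{dist}(w^{m,j},\Lambda)\asymp j/|(f^m)'(w)|.$$
Since $|(f^{m+1})'(w)|\asymp|w_{m+1}|\,|(f^m)'(w)|$, these distances come within a bounded factor of every small positive number. So we can choose $k,m,j$ such that $\zeta=\chi_{a_*}^k(w^{m,j})$ satisfies
$$|\zeta-a_*|\asymp e^{-Y_2},\qquad\operatorname{dist}(\zeta,\Lambda)\asymp e^{-Y_3}. \tag{5.1}$$

After shrinking $\mathbb D_*$, independently of $n$, the same construction gives an escaping point $\zeta(b)$ that is holomorphic in $b\in\mathbb D_*$. It never lies on $\Lambda(b)$. Indeed, some iterate maps $\Lambda(b)$ into the closure of a cycle of periodic rays, and maps $\zeta(b)$ to $w_m(b)+2\pi ij$, which is on a non-periodic ray.

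As $n\to\infty$, we have $\zeta(b)\to p(b)$ uniformly. By Hurwitz's theorem there are $b_n\to a_*$ with $\zeta(b_n)=b_n$. These parameters are escaping, so $b_n\in\mathcal B$.

*Step 3: the fork.* Extend the holomorphic motion of $\Lambda\cup\{\zeta\}$ to the plane [Sło91]. Evaluate it at $b_n$ and compose with $H$. This gives maps $H_n$, in a compact family of quasiconformal maps, such that
$$H_n([-1,1])=\Lambda(b_n),\qquad H_n(0)=p(b_n),\qquad H_n(\omega)=b_n,$$
where $\omega=H^{-1}(\zeta)$.

For $x\in[-1,1]$, put $\lambda(x)=\log(3/|x-\omega|)$. This function is strictly monotone on each side of its maximum at $\operatorname{Re}\omega$. By (5.1) and Hölder continuity of $H^{\pm1}$,
$$\lambda(0)\asymp Y_2,\qquad\lambda(\operatorname{Re}\omega)\asymp Y_3.$$

Let $\theta(x)$ be a continuous branch of $\log(H_n(x)-b_n)$, with $\theta(-1)$ bounded. Then
$$|\theta(x)|\le C\lambda(x),\qquad\operatorname{Re}\theta(x)\le C-\lambda(x)/C. \tag{5.2}$$
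The second estimate is Hölder continuity. For the first, note that $v\mapsto\log(H_n(\omega+e^v)-b_n)$ is uniformly quasiconformal and commutes with translation by $2\pi i$. It therefore maps unit discs to sets of bounded diameter. Since $|\log(x-\omega)|=O(\lambda(x))$, the estimate follows.

Choose an integer $j_1$ with $2\pi j_1=Y_1+O(1)$, and set $z(x)=\theta(x)+2\pi ij_1$. This arc is a preimage of $\Lambda(b_n)$ under $f_{b_n}$. It extends to two rays landing at the preperiodic point $z(0)$. Their remaining points have the form $t+iY_1+O(1)$, where $t$ is the parameter along the ray.

Considering separately the cases $\lambda(x)\le Y_1/(2C)$ and $\lambda(x)>Y_1/(2C)$ in (5.2), we find that
$$|z(x)|\asymp Y_1+\lambda(x).$$
If $\operatorname{Re}z(x)=0$, then $\lambda(x)\le C^2$, and so $\operatorname{Im}z(x)>0$. This proves (F1).

For fixed $C$, we have $\Phi^{-n}(Cy)-\Phi^{-n}(y)\to0$ uniformly in $y\ge1$. So bounded factors are negligible in $\rho$, and (F2) follows.

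For (F3), take $x_1$ with $\lambda(x_1)=Y_1$, such that $0$ lies between $x_1$ and $\operatorname{Re}\omega$. Along the segment from $x_1$ to $\operatorname{Re}\omega$, the function $\Phi^{-n}\circ\lambda$ increases from $t_1$ to $t_3+o(1)$, and it equals $t_2+o(1)$ at $0$. By (5.2), $\operatorname{Re}z(x)<0$ on this segment. A reparametrisation gives $\beta$.

For large $n$ we have thus found a fork for $f_{b_n}$, even with $\varepsilon/2$ in place of $\varepsilon$. By Proposition 2.1(b) and (d), all parameters near $b_n$ have a fork of the required type and level $n$. ∎

*Proof of Theorem 1.2.* There are countably many rational types and integers $n_0$. Apply Proposition 5.3, Baire's theorem and Proposition 5.2. The landing points of the forks show that $E(f_a)\setminus I(f_a)\ne\emptyset$. ∎

## 6. Escaping meandering points

*Proof of Theorem 1.4.* By [Rem06a, Theorem 1.1], there are $R>0$ and a quasiconformal map $\vartheta$ of the plane such that $\vartheta\circ f_a=f_{-2}\circ\vartheta$ on the closed set
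$$K=\{z\colon|f_a^n(z)|\ge R\text{ for all }n\ge1\}.$$
As in [ER18, Proposition 5.2], Hölder continuity at $\infty$ shows that this conjugacy preserves escape and fast escape, in both directions. So $\vartheta$ embeds $Y=(K\cap I(f_a))\setminus A(f_a)$ into $J(f_{-2})\setminus A(f_{-2})$. The latter set is zero-dimensional by [Lip20].

Since $f_a$ is a local homeomorphism, each set $f_a^{-n}(Y)$ is zero-dimensional. These sets are relatively closed in $I(f_a)\setminus A(f_a)$, and they cover it. A separable metric space that is a countable union of closed zero-dimensional subsets is zero-dimensional, and it remains so when one point is added [Eng78]. ∎

## References

[AR17] N. Alhabib and L. Rempe-Gillen, *Escaping endpoints explode*, Comput. Methods Funct. Theory **17** (2017).

[Ben15] A. M. Benini, *Expansivity properties and rigidity for non-recurrent exponential maps*, Nonlinearity **28** (2015).

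[BF15] A. M. Benini and N. Fagella, *A separation theorem for entire transcendental maps*, Proc. London Math. Soc. **110** (2015).

[BL14] A. M. Benini and M. Lyubich, *Repelling periodic points and landing of rays for post-singularly bounded exponential maps*, Ann. Inst. Fourier **64** (2014).

[DJ02] R. L. Devaney and X. Jarque, *Indecomposable continua in exponential dynamics*, Conform. Geom. Dyn. **6** (2002).

[Eng78] R. Engelking, *Dimension theory*, North-Holland, 1978.

[ER18] V. Evdoridou and L. Rempe-Gillen, *Non-escaping endpoints do not explode*, Bull. London Math. Soc. **50** (2018); arXiv:1707.01843.

[ES21] V. Evdoridou and D. J. Sixsmith, *The topology of the set of non-escaping endpoints*, Int. Math. Res. Not. (2021).

[FRS08] M. Förster, L. Rempe and D. Schleicher, *Classification of escaping exponential maps*, Proc. Amer. Math. Soc. **136** (2008).

[FS09] M. Förster and D. Schleicher, *Parameter rays in the space of exponential maps*, Ergodic Theory Dynam. Systems **29** (2009).

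[Lip20] D. S. Lipham, *The topological dimension of radial Julia sets*, arXiv:2002.00853.

[May90] J. C. Mayer, *An explosion point for the set of endpoints of the Julia set of $\lambda\exp(z)$*, Ergodic Theory Dynam. Systems **10** (1990).

[Rem06a] L. Rempe, *Topological dynamics of exponential maps on their escaping sets*, Ergodic Theory Dynam. Systems **26** (2006).

[Rem06b] L. Rempe, *A landing theorem for periodic rays of exponential maps*, Proc. Amer. Math. Soc. **134** (2006).

[Rem07] L. Rempe, *On nonlanding dynamic rays of exponential maps*, Ann. Acad. Sci. Fenn. Math. **32** (2007).

[Ric66] S. Rickman, *Characterization of quasiconformal arcs*, Ann. Acad. Sci. Fenn. Ser. A I **395** (1966).

[RS09] L. Rempe and D. Schleicher, *Bifurcations in the space of exponential maps*, Invent. Math. **175** (2009).

[RvS11] L. Rempe and S. van Strien, *Absence of line fields and Mañé's theorem for nonrecurrent transcendental functions*, Trans. Amer. Math. Soc. **363** (2011).

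[Six20] D. J. Sixsmith, *Dynamical sets whose union with infinity is connected*, Ergodic Theory Dynam. Systems **40** (2020).

[Sło91] Z. Słodkowski, *Holomorphic motions and polynomial hulls*, Proc. Amer. Math. Soc. **111** (1991).

[SZ03a] D. Schleicher and J. Zimmer, *Escaping points of exponential maps*, J. London Math. Soc. **67** (2003).

[SZ03b] D. Schleicher and J. Zimmer, *Periodic points and dynamic rays of exponential maps*, Ann. Acad. Sci. Fenn. Math. **28** (2003).

[Via88] M. Viana da Silva, *The differentiability of the hairs of $\exp(Z)$*, Proc. Amer. Math. Soc. **103** (1988).
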